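\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}

\title[Schur multipliers of groups of a given exponent]{Invariants of nilpotent Lie algebras
and Schur multipliers of groups of a given exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p\geq 7$ and every power $q$ of $p$, we construct a finite group of exponent $q$
and nilpotency class $2p-1$ whose Schur multiplier has exponent $pq$. This class is the least possible.
As a consequence, Schur's exponent conjecture holds for all finite groups of exponent $n$
if and only if $n$ divides $6$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

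In this paper, we determine all the exponents for which Schur's conjecture on the multiplier is true.
The {\em Schur multiplier} of a finite group $G$ is $M(G)=H_2(G,\Z)$, and the conjecture attributed
to Schur states that the exponent of $M(G)$ divides the exponent of $G$. It holds for groups of exponent
$2$ and $3$. In 1974, Bayes, Kautsky and Wamsley \cite{bkw} found a counterexample of exponent $4$.
Moravec \cite{moravec} later proved that the exponent of $M(G)$ is at least bounded in terms of the
exponent of $G$.

\vspace{3mm}
The case of odd exponent remained open until 2020, when Michael Vaughan-Lee \cite{vl1} found
counterexamples of exponents $5$ and $9$ by computer. The first of these has class $9$ and order
$5^{4122}$, and the corresponding computation for exponent $7$ was out of reach.
In \cite{vl2}, he gave counterexamples of every exponent $2^j\geq 4$, and predicted that they exist
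for all prime powers greater than $3$. For a prime $p>3$, George Havas conjectured that there is a
counterexample of exponent $p$ and class $2p-1$, and proposed a specific group
(see \cite{vl1}, Section 5). In the other direction, Antony, Komma and Thomas \cite{akt} proved Schur's
conjecture for $p$-groups of class at most $p$. For odd $p$, Xing and Zheng \cite{xz} recently
extended this to class at most $2p-2$.

\vspace{3mm}
Our main result, Theorem \ref{tmain}, is that for every prime $p\geq 7$ and every power $q$ of $p$,
there is a group of exponent $q$ and class $2p-1$ whose multiplier has exponent $pq$.
For these primes, therefore, the bound of \cite{xz} is sharp at every exponent. Together with
\cite{vl1}, this proves the existence statement in Havas's conjecture for all $p>3$.
The same method handles the higher powers of $3$ and $5$, which confirms Vaughan-Lee's
prediction: {\em Schur's conjecture holds for all finite groups of exponent $n$ precisely when $n$
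divides $6$} (Theorem \ref{tsix}).

There is one limitation we should point out. The group Havas proposed is the largest quotient of
exponent $p$ and class $2p-1$ of the fundamental group of a closed surface of genus $2$. Our groups are
defined in the same way, but the genus is $2p$. We do not prove that genus $2$ is enough.

\vspace{3mm}
The idea of testing the conjecture on a product of commutators comes from \cite{bkw,vl1}.
To describe how we carry it out, let $z=[a_1,b_1]\cdots[a_n,b_n]$ be the surface relator in
a free group. Inserting $z$ into a word changes the area which the word sweeps out in the
$(a_1,b_1)$-plane by a fixed amount. If the same were true, modulo $pq$, of inserting a power
$g^q$, then area would show that $z$ has order at least $pq$ in the multiplier. This fails, but only
by $q$ times an expression which is linear in $g$ and in the place of insertion. We cancel this error
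by sums over pairs of letters of the word, each pair being weighted by a function $F$ of the subword
between the two letters.

\vspace{3mm}
For the cancellation to work, the sum of $F$ over a coset $u\langle g\rangle$ must be independent of $u$,
and must detect whether $g$ has non-zero image in $\F_p^2$. We call such an $F$ a {\em norm function}.
For $q=p$, norm functions are closely related to Wall's relator of degree $2p-1$ in the Lie ring of
a group of exponent $p$ \cite{wall}, which was shown by computation not to follow from the Engel
identity for $5\leq p\leq 19$ (see Havas and Vaughan-Lee \cite{hvl}). We construct them for all
$p\geq 7$ at once. The point is that the problem reduces to a single calculation in characteristic
$0$, with $SL_2$-invariants on the free nilpotent Lie algebra of class $5$. This calculation is short,
and its denominators involve only the primes $2$, $3$ and $5$.

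\vspace{3mm}
Here is the plan of the paper. Section \ref{sinv} contains the calculation with invariants, and in
Section \ref{snorm} we use it to construct norm functions. In Section \ref{ssymp}, we prove an identity
in a symplectic vector space, which splits the error into pieces compatible with the surface
relation. In Section \ref{sschur}, we cancel these pieces and prove the main theorems.

\vspace{3mm}
\section{The free nilpotent Lie algebra of class $5$ and its invariants}\label{sinv}

\subsection{Basic setup}

Put $R=\Z[1/30]$, and let $L$ be the free nilpotent Lie algebra of class $5$ over $R$ on generators
$x,y$. The Baker-Campbell-Hausdorff formula makes $L$ a group, with product denoted by $*$. The $t$'th power of
$X$ in this group is $tX$. Write $D=\operatorname{ad}y$ and $x_i=D^ix$. The ideal generated by $x$
in the free Lie algebra is free on the $x_i$, so $L$ has the basis
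$$\begin{array}{c}
y,\quad x_0,\ x_1,\ x_2,\ x_3,\ x_4,\quad [x_0,x_1],\ [x_0,x_2],\ [x_0,x_3],\ [x_1,x_2],\\[1ex]
{[x_0,[x_0,x_1]]},\ [x_0,[x_0,x_2]],\ [x_1,[x_0,x_1]],\quad [x_0,[x_0,[x_0,x_1]]].
\end{array}$$
We denote the coefficients of $x$ and $y$ by $\xi$ and $\eta$. The coefficients of $x_i$ (for $i\geq 1$),
$[x_i,x_j]$ and $[x_i,[x_j,x_l]]$ will be denoted by $c_i$, $c_{ij}$ and $c_{ijl}$. We also put
$$\overline{X}=\xi(X)x+\eta(X)y,\qquad
\overline{X}\wedge\overline{U}=\xi(X)\eta(U)-\eta(X)\xi(U).$$
The {\em weight} of a coordinate is the total degree in $x,y$ of the corresponding basis element.

The group $GL_2$ acts on $L$ by linear substitutions in $x,y$. By an {\em invariant of degree $k$}, we shall
mean a polynomial $P$ on $L$, with coefficients in $R$, such that $P(hX)=\det(h)^kP(X)$ for all
$h\in GL_2(\C)$. Taking $h$ to be a scalar, we see that $P$ is homogeneous of weight $2k$.

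\begin{proposition}\label{pinv}
For every even $k\geq 6$, there is an invariant $P_k$ of degree $k$ such that
\begin{equation}\label{etop}
P_k(U*tX)=(\overline{X}\wedge\overline{U})^k\,t^k+(\text{terms of lower degree in $t$})
\end{equation}
as polynomials in $t$ and the coordinates of $U$ and $X$.
\end{proposition}

The rest of this section is devoted to the proof.

\vspace{3mm}
\subsection{Seminvariants. Leading coefficients}

A {\em seminvariant of degree $k$} is a polynomial on $L$, with coefficients in $R$, which is unchanged by
the substitutions $(x,y)\mapsto(x,y+cx)$, and is multiplied by $\tau^k$ under $(x,y)\mapsto (x,\tau y)$.
The following is a version of the classical correspondence between seminvariants and covariants,
due to Roberts.

\begin{lemma}\label{lsemi}
For every seminvariant $f$ of degree $k$, there is an invariant $P$ of degree $k$ such that $P(X)=f(X)$
whenever $\overline{X}=x$.
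\end{lemma}

\begin{proof}
If $\overline{X}\neq 0$, choose $h\in SL_2$ with $hx=\overline{X}$, and put $P(X)=f(h^{-1}X)$. Two
choices of $h$ differ by a substitution $(x,y)\mapsto (x,y+cx)$, so $P$ is well defined and
$SL_2$-invariant. We may take $hy=\xi^{-1}y$ where $\xi\neq0$, and $hy=-\eta^{-1}x$ where
$\eta\neq 0$. Hence, writing $R[L]$ for the polynomial ring on the coordinates,
$$P\in R[L][\xi^{-1}]\cap R[L][\eta^{-1}]=R[L].$$
To check the transformation rule, we may use $SL_2$ to reduce to the case where $\overline X=x$ and
$h$ is the substitution $(x,y)\mapsto(x,\tau y)$. There it holds by assumption.
\end{proof}

For $\omega\in\C$ and a polynomial $\lambda$ with $\lambda(0)=1$, put
$$Z(\omega,\lambda)=\omega y*(\lambda(D)x-\omega y)\in L\otimes\C.$$
Note that $\overline{Z(\omega,\lambda)}=x$.

\begin{lemma}\label{llimit}
Let $P$ be an invariant of degree $k$ such that $P(Z(\omega,\lambda))=\omega^k$ for all $\omega$ and $\lambda$.
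Then $P$ satisfies \eqref{etop}.
\end{lemma}

\begin{proof}
The assertion is a polynomial identity, so it suffices to prove it for $U,X\in L\otimes\C$ with
$\overline{X}\neq0$. After applying an element of $SL_2(\C)$, we may assume that $\overline{X}=x$. Put
$\omega=\overline{X}\wedge\overline{U}$. Then $U$ is $\omega y$ plus terms of degree $\geq 1$ in $x$, and
$X$ is $\lambda(D)x$ plus terms of degree $\geq2$ in $x$, for some $\lambda$ with $\lambda(0)=1$.

Let $h_t$ be the substitution $(x,y)\mapsto(x/t,y)$. As $t\to\infty$, we have
$$t^{-k}P(U*tX)=P(h_tU*t\,h_tX)\longrightarrow P(\omega y*\lambda(D)x).$$
The substitution $(x,y)\mapsto(x-\omega y,y)$ has determinant $1$ and fixes $x_i$ for $i\geq1$.
It therefore takes $\omega y*\lambda(D)x$ to $Z(\omega,\lambda)$, and the limit is $\omega^k$.
\end{proof}

\vspace{3mm}
\subsection{The calculation}

\begin{lemma}\label{lcoord}
The coordinates of $Z(\omega,\lambda)$ satisfy
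$$c_{01}=-\frac{\omega}{12},\qquad c_{02}=-\frac{\omega c_1}{12},\qquad
c_{03}=\frac{\omega^3}{720}-\frac{\omega c_2}{12},$$
$$c_{12}=-\frac{\omega^3}{720}-\frac{\omega(c_1^2-c_2)}{12},$$
$$c_{001}=0,\qquad c_{002}=\frac{\omega^2}{720},\qquad c_{101}=-\frac{\omega^2}{240}.$$
\end{lemma}

\begin{proof}
We have $Z(\omega,\lambda)=\log v(1)$, where $v(s)=e^{s\omega y}e^{s(\lambda(D)x-\omega y)}$. Now
$v(0)=1$ and
$$v'(s)=\bigl(e^{s\omega D}\lambda(D)x\bigr)\,v(s).$$
Expand $e^{s\omega D}\lambda(D)x=\sum_{j\geq1}\alpha_j(s-\frac12)^{j-1}$. Then
$$\alpha_1=x_0+\ell_1x_1+\ell_2x_2+\dots,\qquad \alpha_j=\frac{(\omega D)^{j-1}}{(j-1)!}\alpha_1$$
for certain $\ell_i\in\C$. All terms of $\alpha_j$ have degree $\geq j$. Therefore, the Magnus expansion
about the midpoint (see \cite{bcor}, Section 5) terminates in $L\otimes\C$, and gives
\begin{align*}
Z(\omega,\lambda)={}&\alpha_1+\tfrac1{12}\alpha_3+\tfrac1{80}\alpha_5
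-\tfrac1{12}[\alpha_1,\alpha_2]-\tfrac1{80}[\alpha_1,\alpha_4]+\tfrac1{240}[\alpha_2,\alpha_3]\\
&+\tfrac1{360}[\alpha_1,[\alpha_1,\alpha_3]]-\tfrac1{240}[\alpha_2,[\alpha_1,\alpha_2]]
+\tfrac1{720}[\alpha_1,[\alpha_1,[\alpha_1,\alpha_2]]].
\end{align*}
The linear terms give $c_1=\ell_1$ and $c_2=\ell_2+\omega^2/24$. The last term does not contribute to the
coordinates in question, and the remaining ones are
$$[\alpha_1,\alpha_2]=\omega\bigl([x_0,x_1]+\ell_1[x_0,x_2]+\ell_2[x_0,x_3]
+(\ell_1^2-\ell_2)[x_1,x_2]\bigr),$$
$$[\alpha_1,\alpha_4]=\tfrac16\omega^3[x_0,x_3],\qquad [\alpha_2,\alpha_3]=\tfrac12\omega^3[x_1,x_2],$$
$$[\alpha_1,[\alpha_1,\alpha_3]]=\tfrac12\omega^2[x_0,[x_0,x_2]],\qquad
[\alpha_2,[\alpha_1,\alpha_2]]=\omega^2[x_1,[x_0,x_1]].$$
Substituting these gives the statement.
\end{proof}

\vspace{3mm}
\noindent
{\bf Proof of Proposition \ref{pinv}:}
The substitutions $(x,y)\mapsto(x,y+cx)$ are generated by the derivation $\partial$ of $L$ with
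$\partial x=0$, $\partial y=x$. From $\partial x_{i+1}=[x_0,x_i]+D\,\partial x_i$, we get
$$\partial x_1=0,\quad \partial x_2=[x_0,x_1],\quad \partial x_3=2[x_0,x_2],\quad
\partial x_4=3[x_0,x_3]+2[x_1,x_2].$$
The corresponding derivation $\delta$ on polynomials therefore satisfies $\delta c_i=0$ for
$1\leq i\leq4$, and
$$\delta c_{01}=c_2,\quad \delta c_{02}=2c_3,\quad \delta c_{03}=3c_4,\quad \delta c_{12}=2c_4,$$
$$\delta c_{001}=c_{02},\quad \delta c_{002}=2c_{03},\quad \delta c_{101}=c_{12}.$$
Put $\nu_0=3c_{12}-2c_{03}$ and $\nu_1=3c_{101}-c_{002}$. Then $\delta\nu_0=0$ and $\delta\nu_1=\nu_0$.
Write $w=\omega^2$. By Lemma \ref{lcoord}, at $Z(\omega,\lambda)$ we have
$$\nu_0=-\frac{\omega}{144}(w+36c_1^2-60c_2),\qquad \nu_1=-\frac{w}{72}.$$
The polynomials in the left column of the following table are killed by $\delta$, and are
seminvariants of degrees $4,4,6,6,6$. The right column gives their values at $Z(\omega,\lambda)$.
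$$\begin{array}{l|l}
144\,(c_{02}^2-4c_3c_{001}) & J_1=wc_1^2\\[.7ex]
1728\,(c_{01}\nu_0-c_2\nu_1) & J_2=w(w+36c_1^2-36c_2)\\[.7ex]
144^2\,\nu_0^2 & J_3=w(w+36c_1^2-60c_2)^2\\[.7ex]
720^2\,(c_{03}^2-3c_4c_{002}) & J_4=w(w-60c_2)^2-2160\,wc_4\\[.7ex]
4320\,(c_2^2c_{002}-2c_2c_{01}c_{03}+3c_4c_{01}^2) & J_5=wc_2(w-54c_2)+90\,wc_4
\end{array}$$
Grade $R[w,c_1,c_2,c_4]$ by $\deg w=2$, $\deg c_i=i$, and let $\mathcal{R}$ be the $R$-subalgebra
generated by $c_1,c_2,J_1,\dots,J_5$. Every homogeneous element of $\mathcal{R}$ is the value at
$Z(\omega,\lambda)$ of a seminvariant of the same degree. The following elements, in turn, lie in
$\mathcal{R}$:
\begin{align*}
A&=w^2-36wc_2=J_2-36J_1,\\
w^2c_1^2&=c_1^2A+36c_2J_1,\\
B&=w(w-60c_2)^2=J_3-72w^2c_1^2+(4320c_2-1296c_1^2)J_1,\\
wc_4&=(B-J_4)/2160,\\
wc_2^2&=(c_2A-J_5+90wc_4)/18,\\
w^2c_2&=c_2A+36wc_2^2,\\
w^3&=B+120w^2c_2-3600wc_2^2,\\
w^4&=A^2+72c_2w^3-1296c_2\cdot w^2c_2,\\
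w^j&=Aw^{j-2}+36c_2w^{j-1}\quad\text{for $j\geq5$.}
\end{align*}
Thus, for every even $k\geq6$, some seminvariant of degree $k$ takes the value $\omega^k$ at
$Z(\omega,\lambda)$. Now apply Lemmas \ref{lsemi} and \ref{llimit}.
\qed

\vspace{3mm}
\section{Norm functions}\label{snorm}

From now on, $p$ is an odd prime, $m=p-1$, and $q>1$ is a power of $p$. Define $\varphi$ on $\F_p^2$ by
$\varphi(0,0)=0$, and $\varphi=1$ elsewhere. Thus,
\begin{equation}\label{ephi}
\varphi(\xi,\eta)=\xi^m+\eta^m-\xi^m\eta^m.
\end{equation}
For a group $\Gamma$, we denote by $\epsilon:(\Z/q)[\Gamma]\to\Z/q$ the augmentation, and by $I$ its
kernel. Functions on $\Gamma$ will be extended linearly to the group ring.

\begin{definition}\label{dnorm}
A {\em norm function of level $q$ and length $r$} consists of a finite group $\Gamma$ of exponent dividing
$q$ and class at most $r$, a surjective homomorphism $\Gamma\to\F_p^2$, $g\mapsto\overline g$, and a function
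$F:\Gamma\to\Z/q$ such that $F(I^r)=0$ and
\begin{equation}\label{enorm}
\sum_{t=0}^{q-1}F(ug^t)=\frac qp\,\varphi(\overline g)\quad\text{for all $u,g\in\Gamma$.}
\end{equation}
\end{definition}

Write $N_g=1+g+\dots+g^{q-1}$. Since $ug^tv=uv(v^{-1}gv)^t$, condition \eqref{enorm} implies that
\begin{equation}\label{etwo}
F(\alpha N_g\beta)=\frac qp\,\varphi(\overline g)\,\epsilon(\alpha)\epsilon(\beta)
\quad\text{for all $\alpha,\beta\in(\Z/q)[\Gamma]$.}
\end{equation}

\begin{proposition}\label{pnorm}
If $p\geq7$, there is a norm function of level $q$ and length $2p-1$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be $L/qL$ with the product $*$. It has exponent $q$ and class at most $5$, and
$(\xi,\eta)$ defines a homomorphism onto $\F_p^2$. Since $m$ is even and $m\geq6$, we may put
$$F=(1-\xi^m)(1-\eta^m)-P_m.$$
This polynomial has weight at most $2m$. For a fixed $g$, each coordinate of $u*g$ is the same coordinate
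of $u$ plus a polynomial in $u$ of lower weight. Hence, the operator which takes $f(u)$ to
$f(u*g)-f(u)$ lowers weight, and $F(I^{2m+1})=0$. Note that $2m+1=2p-1$.

Next, we claim that for every polynomial $f$ over $\Z/q$,
\begin{equation}\label{esum}
\sum_{t=0}^{q-1}f(t)=\frac qp\sum_{t=0}^{p-1}f(t).
\end{equation}
Indeed, put $S_j(q)=\sum_{t=0}^{q-1}t^j$. Since $p$ is odd, the binomial theorem gives
$$S_j(pq)=\sum_{t=0}^{q-1}\sum_{s=0}^{p-1}(t+sq)^j\equiv pS_j(q)\pmod{pq},$$
and \eqref{esum} follows by induction on $q$.

It remains to show that $\sum_{t=0}^{p-1}F(u*tg)\equiv\varphi(\overline g)\pmod p$. Put
$\omega=\overline g\wedge\overline u\in\F_p$. Modulo $p$, we have $S_j(p)=0$ for $0\leq j<m$, and
$S_m(p)=-1$. By \eqref{etop}, the summand $-P_m$ therefore contributes $\omega^m$. The summand
$(1-\xi^m)(1-\eta^m)$ contributes the number of $t\in\F_p$ with $\overline u+t\overline g=0$. This number
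is $1-\omega^m$ if $\overline g\neq0$, so then the total is $1$. If $\overline g=0$, the number is
divisible by $p$ and $\omega=0$, so the total is $0$.
\end{proof}

When $q$ is not a prime and we allow a greater length, $\Gamma$ can be taken to be abelian. We will need
this for $p=3$ and $p=5$.

\begin{proposition}\label{pnormab}
If $q\geq p^2$, there is a norm function of level $q$ and length $q$.
\end{proposition}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of the ring $\F_p[s_1,s_2]/(s_1,s_2)^q$, and let
$\Gamma=1+\mathfrak{m}$. For $g\equiv1+\xi s_1+\eta s_2\pmod{\mathfrak{m}^2}$, put
$\overline g=(\xi,\eta)$. Let $F_0$ be the linear form on this ring which takes the value $1$ on
$s_1^{q-1}$ and $s_2^{q-1}$, the value $-1$ on $s_1^{p-1}s_2^{q-p}$, and $0$ on the other monomials.
We have
$$\sum_{t=0}^{q-1}ug^t=u(g-1)^{q-1}=(\xi s_1+\eta s_2)^{q-1}.$$
Now $\binom{q-1}{p-1}\equiv1\pmod p$, and $q-1$ and $q-p$ are positive multiples of $m$. By \eqref{ephi},
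the value of $F_0$ on this element is $\varphi(\overline g)$. Since $I^q$ maps into $\mathfrak{m}^q=0$, we may
take $F=(q/p)F_0$.
\end{proof}

\vspace{3mm}
\section{An identity in a symplectic vector space}\label{ssymp}

Let $E$ be the free group on $a_1,b_1,\dots,a_{2p},b_{2p}$, and put
$$z=[a_1,b_1]\cdots[a_{2p},b_{2p}].$$
The vector space $V=\operatorname{Hom}(E,\F_p)$ has dimension $4p$, and carries the symplectic form
$$\langle v,v'\rangle=\sum_i\bigl(v(a_i)v'(b_i)-v(b_i)v'(a_i)\bigr).$$
For $e,e'\in V$, define a function $\theta_{e,e'}:E\to V$ by
$$\theta_{e,e'}(g)=e'(g)e-e(g)e'.$$
We shall call a function $E\to V$ {\em admissible} if it has the form
\begin{equation}\label{eadm}
g\mapsto\varphi(f(g),f'(g))\,\theta_{e,e'}(g),
\end{equation}
where $f,f'\in V$ are orthogonal to each other, to $e$ and to $e'$. There is no condition on
$\langle e,e'\rangle$.

\begin{proposition}\label{psymp}
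For all $a,b\in V$, the function $\theta_{a,b}$ is an $\F_p$-linear combination of admissible functions.
\end{proposition}

\begin{proof}
Let $\mathcal{U}$ be the span of the admissible functions. Denote by $[v_1,\dots,v_l;e,e']$ the function
$$g\mapsto v_1(g)\cdots v_l(g)\,\theta_{e,e'}(g).$$
This {\em symbol} is multilinear, symmetric in the $v_i$, and antisymmetric in $e,e'$. Writing $\mathbf{v}$ for
a list of $l-1$ vectors, we also see by expanding that
\begin{equation}\label{ekoszul}
[v,\mathbf{v};e,e']+[e,\mathbf{v};e',v]+[e',\mathbf{v};v,e]=0.
\end{equation}
Since $\theta_{a,b}(g)=0$ when $a(g)=b(g)=0$, we have
$\theta_{a,b}=(a^m+b^m-a^mb^m)\theta_{a,b}$. It therefore suffices to prove that every symbol with $l=m$ or
$l=2m$ lies in $\mathcal{U}$. We do this in three steps.

\vspace{3mm}
First, suppose that the $v_i$ are orthogonal to each other, to $e$ and to $e'$. We have
$$m!\,v_1\cdots v_m=\sum_{T\subseteq\{1,\dots,m\}}(-1)^{m-|T|}\Bigl(\sum_{i\in T}v_i\Bigr)^m,$$
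and $m!$ is invertible in $\F_p$. Hence, $v_1\cdots v_l$ is a linear combination of functions $f^m$ or
$f^mf'^m$, with $f,f'$ in the span of the $v_i$. Since $f^m=\varphi(f,f)$ and
$f^mf'^m=f^m+f'^m-\varphi(f,f')$, the symbol lies in $\mathcal{U}$.

\vspace{3mm}
Next, let us call two of the $l+2$ entries of a symbol {\em linked} if they are not orthogonal, and suppose that
each entry is linked to at most one other. We use induction on the number of linked pairs, not counting
the pair formed by the last two entries. If this number is $0$, the first step applies. If $v_i$ is linked to
$v_j$, we substitute
$$v_iv_j=\tfrac14(v_i+v_j)^2-\tfrac14(v_i-v_j)^2.$$
Each of the vectors $v_i\pm v_j$ is orthogonal to itself and to the remaining entries, so the number drops.
Otherwise, by symmetry, the symbol is $\pm[v,\mathbf{v};e,e']$ with $v$ linked to $e$. By \eqref{ekoszul},
$$[v,\mathbf{v};e,e']=\tfrac14[v+e,\mathbf{v};v+e,e']-\tfrac14[v-e,\mathbf{v};v-e,e']
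-\tfrac12[e',\mathbf{v};v,e].$$
In the first two terms, the link has disappeared. In the third, it joins the last two entries. Thus, the
induction hypothesis applies to all three.

\vspace{3mm}
Finally, consider an arbitrary symbol, with entries $w_1,\dots,w_{l+2}$. Note that $l+2\leq2p$. By
multilinearity, we may assume that the entries are linearly independent: for $i=1,2,\dots$ in turn, if $w_i$
lies in the span of the preceding entries, write it as $(w_i+w)-w$ with $w$ outside this span.

Fix $i$, and let $S$ be the span of the $w_j$ with $j\neq i$. Then $\dim S\leq2p-1$ and
$\dim S^\perp\geq2p+1$, so $S^\perp\not\subseteq S$. We can therefore choose, for each $j\neq i$, a vector
$w_j^*\notin S$ such that $\langle w_j^*,w_j\rangle=1$ and $\langle w_j^*,w_h\rangle=0$ for $h\neq i,j$. Then
$$w_i=w+\sum_{j\neq i}\langle w_i,w_j\rangle w_j^*$$
with $w\in S^\perp$. If $w\in S$, we write it as a difference of two vectors of $S^\perp\smallsetminus S$.
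This expresses our symbol as a linear combination of symbols in which the entries are still independent, no new
pair is linked, and the $i$'th entry is linked to at most one other. After doing this for each $i$, we are
in the situation of the second step.
\end{proof}

\noindent
{\bf Comment:} The last step is the only place where we need the genus to be large.

\vspace{3mm}
\section{Surface groups and Schur multipliers}\label{sschur}

\subsection{Inserting a word}

For a function $\Phi$ from $E$ to an abelian group, and for $c\in E$, define a function on $E\times E$ by
$$\Delta_c\Phi(u,v)=\Phi(ucv)-\Phi(uv).$$

\begin{lemma}\label{lchi}
The set $C$ of all $c\in E$ for which $\Delta_c\Phi$ is constant is a normal subgroup of $E$. The value
$\chi(c)$ of this constant is a homomorphism on $C$, which vanishes on $[C,E]$.
\end{lemma}

\begin{proof}
This follows from the identities
\begin{align*}
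\Delta_{cc'}\Phi(u,v)&=\Delta_c\Phi(u,c'v)+\Delta_{c'}\Phi(u,v),\\
\Delta_{c^{-1}}\Phi(u,v)&=-\Delta_c\Phi(u,c^{-1}v),\\
\Delta_{h^{-1}ch}\Phi(u,v)&=\Delta_c\Phi(uh^{-1},hv).\qedhere
\end{align*}
\end{proof}

Our first example is (twice) the area. For $g\in E$, let $a(g),b(g)\in\Z$ be the exponent sums of $a_1$ and
$b_1$. We use the same letters $a,b$ for their reductions in $V$. Put $\sigma(g,h)=a(g)b(h)-b(g)a(h)$.
Mapping $E$ to the Heisenberg group, we obtain a function $H:E\to\Z$ which vanishes on the generators and
satisfies
$$H(gh)=H(g)+H(h)+\sigma(g,h).$$
Then $\Delta_cH(u,v)=H(c)+\sigma(u,c)-\sigma(v,c)$. In particular, $\Delta_cH$ is constant for
$c\in[E,E]$, and $\Delta_zH=H(z)=2$. For $c=g^q$, we get
\begin{equation}\label{eH}
\Delta_{g^q}H(u,v)\equiv H(g^q)+q\bigl(\theta_{a,b}(g)(u)-\theta_{a,b}(g)(v)\bigr)\pmod{pq}.
\end{equation}

\vspace{3mm}
\subsection{The correction terms}

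We write $\gamma_j$ for the terms of the lower central series.

\begin{lemma}\label{lpsi}
Suppose there is a norm function of level $q$ and length $r$, and let $\theta:E\to V$ be admissible.
Then there is a function $\Psi:E\to\Z/q$ such that $\Delta_c\Psi$ is constant for $c=z$ and for all
$c\in\gamma_{r+1}(E)$, and such that for all $g\in E$,
\begin{equation}\label{epsi}
\Delta_{g^q}\Psi(u,v)=\Psi(g^q)+\frac qp\bigl(\theta(g)(u)-\theta(g)(v)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta$ be given by \eqref{eadm}. The span $W$ of $f$ and $f'$ is isotropic, of dimension
$d\leq2$. The automorphisms of $E$ which fix $z$ induce all of $Sp_{4p}(\Z)$ on the abelianization
(see \cite{fm}, Chapter 6, for a surface with one boundary component), and hence all of $Sp_{4p}(\F_p)$ on $V$.
By Witt's theorem, we may therefore change the generators, keeping the formula for $z$, so that
$W$ is spanned by the exponent sums of $a_1,\dots,a_d$. Since $e$ and $e'$ are orthogonal to $W$, we then have
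\begin{equation}\label{evanish}
e(b_i)=e'(b_i)=0\quad\text{for $i\leq d$.}
\end{equation}

Let $F:\Gamma\to\Z/q$ be the norm function, and put $\Lambda=(\Z/q)[\Gamma]$. The set
$\Gamma\times\Lambda\times\Lambda\times\Z/q$ is a group under the product
$$(h,\alpha,\beta,\psi)(h',\alpha',\beta',\psi')=
\bigl(hh',\ \alpha h'+\alpha',\ \beta+h\beta',\ \psi+\psi'+F(\alpha\beta')\bigr).$$
We define a homomorphism $g\mapsto(\pi(g),\alpha(g),\beta(g),\psi(g))$ from $E$ to this group by its
values on the generators. For $i\leq d$, let $\pi(a_i)$ be a lift of the $i$'th basis vector of $\F_p^2$.
On the other generators, let $\pi=1$. For each generator $s$, put $\psi(s)=0$, and let $\alpha(s)$ and
$\beta(s)$ be the representatives of $e(s)$ and $e'(s)$ in $\{0,\dots,p-1\}\subset\Lambda$. Then, for all $g\in E$,
\begin{equation}\label{eaug}
\begin{array}{c}
\epsilon(\alpha(g))\equiv e(g),\qquad \epsilon(\beta(g))\equiv e'(g)\pmod p,\\[1ex]
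\varphi(\overline{\pi(g)})=\varphi(f(g),f'(g)).
\end{array}
\end{equation}
Whenever $\pi(c)=1$, the formula for the product gives
\begin{equation}\label{einsert}
\Delta_c\psi(u,v)=\psi(c)+F\bigl(\alpha(u)\beta(c)\bigr)+F\bigl(\alpha(c)\beta(v)\bigr).
\end{equation}

Now $(\beta,\pi)$ is a homomorphism from $E$ to the semidirect product $\Lambda\rtimes\Gamma$. For
$i\leq d$, it takes $b_i$ to the identity, by \eqref{evanish}. For $i>d$, it takes both $a_i$ and $b_i$ into the
abelian subgroup $\Lambda$. Hence, $\pi(z)=1$ and $\beta(z)=0$. In the same way, $\alpha(z)=0$, and so
$\Delta_z\psi$ is constant by \eqref{einsert}.

Next, $\gamma_{r+1}(\Lambda\rtimes\Gamma)=I^r\rtimes\gamma_{r+1}(\Gamma)=I^r$. Thus, for
$c\in\gamma_{r+1}(E)$, we have $\pi(c)=1$ and $\beta(c)\in I^r$, and in the same way $\alpha(c)\in I^r$.
Since $F(I^r)=0$, the function $\Delta_c\psi$ is again constant.

Finally, $\pi(g^q)=1$, $\alpha(g^q)=\alpha(g)N_{\pi(g)}$ and $\beta(g^q)=N_{\pi(g)}\beta(g)$. By
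\eqref{etwo}, \eqref{eaug} and \eqref{einsert},
$$\Delta_{g^q}\psi(u,v)=\psi(g^q)+\frac qp\,\varphi(f(g),f'(g))\bigl(e(u)e'(g)+e(g)e'(v)\bigr).$$
Let $\psi'$ be the function obtained by the same construction with $e$ and $e'$ exchanged. Then
$\Psi=\psi-\psi'$ has the required properties.
\end{proof}

\vspace{3mm}
\subsection{The main theorems}

Let $N(q,r)$ be the normal subgroup of $E$ generated by $z$, by $\gamma_{r+1}(E)$, and by all $q$'th powers.
Put
$$G(q,r)=E/N(q,r).$$
This is the largest quotient of exponent $q$ and class at most $r$ of the fundamental group of the closed
orientable surface of genus $2p$. It is finite, being a finitely generated nilpotent torsion group. Its exponent
is exactly $q$, because its abelianization is $(\Z/q)^{4p}$.

\begin{proposition}\label{pmult}
If there is a norm function of level $q$ and length $r$, then $pq$ divides the exponent of $M(G(q,r))$.
\end{proposition}

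\begin{proof}
By Proposition \ref{psymp}, we can write $\theta_{a,b}=\sum_j\kappa_j\theta_j$ with $\kappa_j\in\Z$ and
$\theta_j$ admissible. Let $\Psi_j$ be the function which Lemma \ref{lpsi} provides for $\theta_j$, and put
$$\Phi=H-p\sum_j\kappa_j\Psi_j:E\to\Z/pq.$$
In $\Delta_{g^q}\Phi$, the terms of \eqref{eH} and \eqref{epsi} which depend on $u$ and $v$ cancel. Hence,
$\Delta_c\Phi$ is constant when $c$ is a $q$'th power. It is also constant for $c\in\gamma_{r+1}(E)$ and for
$c=z$, and $\Delta_z\Phi\equiv2\pmod p$.

Write $N=N(q,r)$. By Lemma \ref{lchi}, we obtain a homomorphism
$$\chi:N/[N,E]\to\Z/pq$$
such that $\chi(z)$ is a generator. By Hopf's formula,
$$M(G(q,r))=(N\cap[E,E])/[N,E].$$
This group contains the class of $z$, whose order is therefore divisible by $pq$.
\end{proof}

\begin{theorem}\label{tmain}
Let $p\geq7$ be a prime, and let $q>1$ be a power of $p$. Then $G(q,2p-1)$ is a finite group of exponent $q$
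and class $2p-1$, and its Schur multiplier has exponent $pq$.
\end{theorem}

\begin{proof}
By Propositions \ref{pnorm} and \ref{pmult}, the exponent of the multiplier is divisible by $pq$.
The two equalities follow from known bounds. By \cite{vl2}, Theorems 2 and 4, the multiplier of a finite group of
exponent $q$ and class at most $p^2-p-1$ has exponent dividing $pq$. By \cite{xz}, for $p$ odd,
Schur's conjecture holds for finite $p$-groups of class at most $2p-2$, so the class of our group is
exactly $2p-1$.
\end{proof}

\begin{theorem}\label{tsix}
Let $n$ be a positive integer. The exponent of $M(G)$ divides $n$ for every finite group $G$ of exponent $n$
if and only if $n$ divides $6$.
\end{theorem}

\begin{proof}
For every prime $\ell$, the $\ell$-part of $M(G)$ embeds in the multiplier of a Sylow $\ell$-subgroup of
$G$. Since the conjecture holds for groups of exponent $2$ and $3$ (see \cite{moravec,vl2}), it holds when $n$
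divides $6$.

If $n$ does not divide $6$, there is a prime $\ell$ such that the largest power $Q$ of $\ell$ dividing $n$ is at
least $4$. We claim that there is a finite group $G$ of exponent $Q$ whose multiplier has an element of order
$\ell Q$. For $\ell=2$, Vaughan-Lee \cite{vl2} gives such a group of class $4$, and for $Q=5$ he gives one of
class $9$ \cite{vl1}. For $\ell\geq7$, we use Theorem \ref{tmain}. In the remaining cases, $\ell$ is $3$ or $5$
and $Q\geq\ell^2$, so Propositions \ref{pnormab} and \ref{pmult} apply.

Now $G\times\Z/n$ has exponent $n$, and its multiplier contains $M(G)$ as a direct summand. Since $\ell Q$ does
not divide $n$, this group is a counterexample.
\end{proof}

\end{document}
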